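\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\NN{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Sharp well-posedness and inviscid limit for the KdV-Burgers equation with fractional dissipation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We prove that the KdV equation with dissipation $\eps|D|^{2\alpha}$, $0<\alpha\le1$, is globally analytically well-posed in $H^s(\R)$ at the endpoint $s=\max(-1,-\frac34-\frac\alpha2)$, and that this fails below it. Thus the theorem of Molinet and Vento in $H^{-1}(\R)$ extends from $\alpha=1$ to $\alpha\ge\frac12$, and to no smaller $\alpha$. For every $\alpha$ we also construct global solutions in $H^{-1}$, bound them uniformly in $\eps$, and show that they converge to the KdV solution in $C([0,T];H^{-1})$ as $\eps\to0$. This limit was previously known only for $s>-\frac34$, even when $\alpha=1$.

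\section{Introduction and main results}
This paper determines the Sobolev spaces in which the equation
\begin{equation}\label{eq}
u_t+u_{xxx}+\eps|D|^{2\alpha}u+uu_x=0,\qquad t>0,\quad x\in\R,
\end{equation}
has an analytic solution map, and carries the limit $\eps\to0$ down to $H^{-1}(\R)$. Here $\eps>0$, $0<\alpha\le1$, and $|D|^{2\alpha}$ has symbol $|\xi|^{2\alpha}$. These equations model damped long waves \cite{OS}. The case $\alpha=1$ is the KdV-Burgers equation, and $\eps=0$ gives the KdV equation.

By a \emph{solution} of \eqref{eq} we mean a real-valued function
$$u\in C([0,\infty);H^{-1})\cap C((0,\infty);H^\infty)$$
that satisfies the equation for $t>0$. No auxiliary space is involved. We call $u_0\mapsto u$ the solution map and $u_0\mapsto u(t)$ the flow map. Data in $H^\infty$ have a global solution in $C([0,\infty);H^\infty)$ \cite{MR1}, which is unique in that class by the $L^2$ energy estimate.

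For KdV, the solution map is analytic in $H^s$ for $s>-\frac34$ \cite{KPV96} and is not $C^3$ for $s<-\frac34$ \cite{Bo}. Killip and Vi\c{s}an \cite{KV} proved that the flow on Schwartz functions extends to a continuous map $\R\times H^{-1}\to H^{-1}$. This is what we mean by the KdV solution. There is no continuous extension below $H^{-1}$ \cite{Mo}.

For $\alpha=1$, Molinet and Ribaud \cite{MR2} obtained well-posedness for $s>-1$. Molinet and Vento \cite{MV} proved analytic well-posedness in $H^{-1}$ and discontinuity of the flow map below it. Their method was extended to $\alpha\ge1$ in \cite{CGS}. For $\alpha<1$, well-posedness for $s>-\frac34$ is due to \cite{MR1}. Vento \cite{Ve} and Guo and Wang \cite{GW} lowered this to $s>-3/(5-2\alpha)$ when $\alpha>\frac12$, and showed that their bilinear estimate goes no further. Xue \cite{Xue} reached the open range $s>s_\alpha$, where
$$s_\alpha=\max\Big(-1,\,-\frac34-\frac\alpha2\Big),$$
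and gave ill-posedness results for $s<-1$, $\alpha\ge\frac12$. To our knowledge the endpoint was open for every $\alpha<1$, as was the optimality of $s_\alpha$ for $\alpha<\frac12$. Uniform bounds and convergence as $\eps\to0$ were known for $s>-\frac34$ on the line \cite{GW} and for $s\ge0$ on the torus \cite{LL}.

Our unknown is essentially the logarithm of the diagonal Green's function of the Lax operator. It turns KdV into the Calogero--Degasperis--Fokas equation \cite{CD,Fo}. The Green's function, the convex functional $E_\kappa$, the approximating flows of Section \ref{inviscid} and the use of equicontinuity all come from \cite{KV}. A Miura-type map was used to reach an endpoint for KdV in \cite{CCT}. The new point is that these objects are compatible with the dissipation. Because $|D|^{2\alpha}$ is an average of translations, it obeys a chain rule with a quadratic error under every smooth map commuting with translations (Lemma \ref{chain}). It also decreases every convex translation-invariant functional. The local theory then needs only classical estimates for the Airy group, applied on time intervals that depend on the frequency, as in \cite{IKT}.

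We now state the results.

\begin{theorem}\label{well}
Let $0<\alpha\le1$, $\eps>0$ and $s_\alpha\le s<-\frac12$. Every $u_0\in H^s(\R)$ is the initial value of exactly one solution of \eqref{eq}. For every $T>0$ the solution map is analytic from $H^s(\R)$ to $C([0,T];H^s(\R))$. In particular this holds in $H^{-1}(\R)$ for all $\frac12\le\alpha\le1$.
\end{theorem}

Larger values of $s$ are covered by \cite{MR1}.

\begin{theorem}\label{ill}
Let $\eps>0$ and $s<s_\alpha$.
\begin{enumerate}
\item[(i)] If $\frac12\le\alpha\le1$ and $t>0$, the flow map $u_0\mapsto u(t)\in\mathcal D'(\R)$ is discontinuous at $0$ when $H^{-1}$ carries the topology of $H^s$.
\item[(ii)] If $0<\alpha<\frac12$ and $T>0$, the solution map on $H^\infty$ has no $C^3$ extension from a neighbourhood of $0$ in $H^s$ to $C([0,T];H^s)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unif}
Let $-1\le s<0$ and $u_0\in H^s(\R)$.
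\begin{enumerate}
\item[(i)] For all $0<\alpha\le1$ and $\eps>0$ there is a solution with initial value $u_0$. Every such solution lies in $C([0,\infty);H^s)$ and satisfies
$$\sup_{t\ge0}\|u(t)\|_{H^s}^2+\eps\int_0^\infty\||D|^\alpha u\|_{H^s}^2\,dt\le C_s(1+\|u_0\|_{H^{-1}})^{4|s|}\|u_0\|_{H^s}^2 ,$$
with $C_s$ independent of $\eps$ and $\alpha$.
\item[(ii)] Let $\eps_n\to0$ and $\alpha_n\in(0,1]$. Let $u_n$ be any solutions with these parameters such that $u_n(0)\to u_0$ in $H^s$. Then, for every $T>0$, $u_n$ converges in $C([0,T];H^s)$ to the KdV solution with initial value $u_0$.
\end{enumerate}
The same statements hold on the torus.
\end{theorem}

\begin{corollary}\label{cor}
If $s_\alpha\le s<-\frac12$, the map $(\eps,u_0)\mapsto u$ is continuous from $[0,\infty)\times H^s(\R)$ to $C([0,T];H^s(\R))$.
\end{corollary}

One question is left open. For $\alpha<\frac12$ and $-1\le s<s_\alpha$, we do not prove uniqueness for all data. We prove it for a dense $G_\delta$ subset of $H^s(\R)$ (Proposition \ref{generic}). Theorem \ref{unif} does not rely on uniqueness.

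\section{Ill-posedness}
From now on $q=-u/6$, $\Lambda=\eps|D|^{2\alpha}$, and a prime denotes $\partial_x$. The equation becomes
\begin{equation}\label{q}
q_t=G(q)-\Lambda q,\qquad G(q)=-q'''+6qq'.
\end{equation}
Let $S(t)$ be the multiplier with symbol $e^{t\omega(\xi)}$, where $\omega(\xi)=i\xi^3-\eps|\xi|^{2\alpha}$, and let $\LL f(t)=\int_0^tS(t-t')f(t')dt'$. For $\phi\in H^\infty$ set
$$A_1=S(\cdot)\phi,\qquad A_2=3\LL(A_1^2)',\qquad A_3=6\LL(A_1A_2)'.$$
By the energy estimate, the solution with data $\theta\phi$ equals $\theta A_1+\theta^2A_2+\theta^3A_3+O(\theta^4)$ in $C([0,T];L^2)$. Writing $\omega_j=\omega(\xi_j)$, we have
$$\hat A_2(t,\zeta)=\frac1{2\pi}\int_{\xi_1+\xi_2=\zeta}m\,\big(e^{t(\omega_1+\omega_2)}-e^{t\omega(\zeta)}\big)\hat\phi(\xi_1)\hat\phi(\xi_2),$$
where
$$m=\frac{3i\zeta}{-3i\zeta\xi_1\xi_2-\eps(|\xi_1|^{2\alpha}+|\xi_2|^{2\alpha}-|\zeta|^{2\alpha})},\qquad |m|\le\frac1{|\xi_1\xi_2|}.$$

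\begin{proof}[Proof of Theorem \ref{ill}(i)]
We follow \cite{BT,MV} and use Theorem \ref{well}, whose proof is independent of this section. Let $\hat\phi_N=N\chi_{\{N\le|\xi|\le N+1\}}$. This sequence is bounded in $H^{-1}$ and tends to $0$ in $H^s$. For $0<|\zeta|<1$ we have, boundedly,
$$\hat A_2(t,\zeta)\longrightarrow-\frac1\pi(1-|\zeta|)\,m_\infty(\zeta)\,e^{t\omega(\zeta)},$$
where $m_\infty=1$ if $\alpha<1$ and $m_\infty=3i\zeta/(3i\zeta-2\eps)$ if $\alpha=1$. Choose a real $\psi$ with $\hat\psi\in C_c^\infty(-1,1)$ such that $\langle A_2(t),\psi\rangle\to c\ne0$.

By analyticity in $H^{-1}$, the solution $q_N$ with data $\theta\phi_N$ satisfies
$$\langle q_N(t),\psi\rangle=\theta^2\langle A_2(t),\psi\rangle+O(\theta^3)$$
uniformly in $N$. For small fixed $\theta$, the sequence $q_N(t)$ is thus bounded in $H^{-1}$ and does not tend weakly to $0$. Hence it does not tend to $0$ in $\mathcal D'$.
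\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}(ii)]
We adapt the example of \cite{Bo}. A $C^3$ extension would give $\|A_3(t)\|_{H^s}\le C\|\phi\|_{H^s}^3$ for $t\le T$. Take
$$\mu=N^{\alpha-1/2},\qquad \hat\phi=\chi_{\{N\le|\xi|\le N+\mu\}},\qquad t=cN^{-2\alpha},$$
with $c$ small and $N$ large. With $\zeta=\xi_1+\xi_2$,
$$\hat A_3(t,\xi)=\frac{6i\xi e^{t\omega(\xi)}}{(2\pi)^2}\int_{\xi_1+\xi_2+\xi_3=\xi}m\int_0^t\big(e^{t'\Omega}-e^{t'\tilde\Omega}\big)dt'\,\prod_{j=1}^3\hat\phi(\xi_j),$$
where $\Omega=\omega_1+\omega_2+\omega_3-\omega(\xi)$ and $\tilde\Omega=\omega(\zeta)+\omega_3-\omega(\xi)$.

Let $\xi\in[N,N+\mu]$. Exactly one $\xi_j$ is negative, and the three resulting regions have the same area, which is at least $\mu^2/2$. The real parts of $\Omega$ and $\tilde\Omega$ are $O(N^{2\alpha})$. Moreover
$$|\mathrm{Im}\,\Omega|=3|(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3)|\lesssim N\mu^2=N^{2\alpha},\qquad|\mathrm{Im}\,\tilde\Omega|\ge3|\zeta|N^2.$$
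The integrand is $O(tN^{-2})$, so the set $|\zeta|<1/N$, of area $O(\mu/N)=o(\mu^2)$, is negligible. Elsewhere, since $2\alpha<1$,
$$m=-\frac{1+o(1)}{\xi_1\xi_2},\qquad\int_0^te^{t'\Omega}dt'=t(1+O(c)),\qquad\int_0^te^{t'\tilde\Omega}dt'=O(N^{-1})=o(t).$$
The quantity $-N^2/(\xi_1\xi_2)$ tends to $1$ in two regions and to $-1$ in the third. Hence $|\hat A_3(t,\xi)|\gtrsim t\mu^2/N$, and
$$\|A_3(t)\|_{H^s}/\|\phi\|_{H^s}^3\gtrsim t\mu N^{-1-2s}=cN^{2(s_\alpha-s)}\to\infty.\qedhere$$
\end{proof}

\section{Resolution space}
Let $\tau_hf=f(\cdot+h)$. For $\kappa\ge1$ define the equivalent $H^{-1}$ norm
$$|f|_\kappa=\|(4\kappa^2-\partial_x^2)^{-1/2}f\|_{L^2}.$$
For dyadic $N\ge1$, $P_{\le N}$ is a smooth projection to $|\xi|\le2N$, and $P_N=P_{\le N}-P_{\le N/2}$, with $P_{\le1/2}=0$.

If $q$ solves \eqref{q}, then $q^{(\kappa)}(t,x)=\kappa^{-2}q(t/\kappa^3,x/\kappa)$ solves it with $\eps$ replaced by $\eps\kappa^{2\alpha-3}$. At corresponding times,
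\begin{equation}\label{scale}
|q^{(\kappa)}|_1=\kappa^{-1/2}|q|_\kappa,\qquad\|q^{(\kappa)}\|_{H^s}\le\kappa^{-1/2}\|q\|_{H^s}\quad(-1\le s\le0).
\end{equation}
So the data may be assumed small, as long as the required smallness does not depend on $\eps$.

\subsection{Change of unknown}
Set
$$M_\kappa(v)=v''+(v')^2+\kappa^2(e^{-4v}-1),\qquad M(v)=M_1(v)=v''-4v+Q(v).$$
The map $Q(v)=(v')^2+e^{-4v}-1+4v$ is entire from $H^1$ to $L^1$, and $L^1\subset H^s$ for $s<-\frac12$. By the inverse function theorem, $M$ has a holomorphic local inverse $V:H^s\to H^{s+2}$ at the origin, for each $-1\le s<-\frac12$. These inverses agree near $0$, preserve real functions and commute with translations. For small real $q\in H^{-1}$ and $v=V(q)$ define
$$\rho(q)=e^{-2v}-1,\qquad E(q)=\int(v')^2+(1-e^{-2v})^2\,dx.$$
If $f=DM(v)z=z''+2v'z'-4e^{-4v}z$, integration by parts gives
$$\int(1-e^{2v})f=\int2v'z'+4e^{-2v}(1-e^{-2v})z=DE(q)f.$$
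In particular $D^2E(0)(f,f)=2|f|_1^2$.

Fix $\delta>0$ so small that the following hold on the real ball $B=\{|q|_1<\delta\}$: the map $V:B\to H^1$ has bounded first and second derivatives, $\|\rho(q)\|_{H^1}\le\frac12$, and $|f|_1^2\le D^2E(q)(f,f)\le3|f|_1^2$. Bootstrapping in $v=(4-\partial_x^2)^{-1}(Q(v)-q)$ shows that $V$ maps bounded subsets of $B\cap H^k$ to bounded subsets of $H^{k+2}$, for every integer $k\ge-1$.

On $B_\kappa=\{|q|_\kappa<\delta\sqrt\kappa\}\supset B$ define
$$V_\kappa(q)=V(q^{(\kappa)})(\kappa\,\cdot),\qquad E_\kappa(q)=\kappa E(q^{(\kappa)}),\qquad\gamma_\kappa=e^{2V_\kappa(q)}.$$
By \eqref{scale}, $v=V_\kappa(q)$ satisfies $M_\kappa(v)=q$ and
\begin{gather}
\|v\|_{L^\infty}\lesssim1,\qquad\|v'\|_{L^2}+\kappa\|v\|_{L^2}\lesssim|q|_\kappa,\qquad DE_\kappa(q)f=\int(1-\gamma_\kappa)f,\label{vk}\\
|f|_\kappa^2\le D^2E_\kappa(q)(f,f)\le3|f|_\kappa^2,\qquad\tfrac12|q|_\kappa^2\le E_\kappa(q)\le\tfrac32|q|_\kappa^2.\label{convex}
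\end{gather}
In the notation of \cite{KV}, $\gamma_\kappa=2\kappa g(\cdot\,;\kappa,q)$ and $E_\kappa=2\kappa\alpha(\kappa;q)$. We reprove the identities we need.

\begin{lemma}\label{algebra}
Let $q\in B_\kappa\cap H^\infty$ and $v=V_\kappa(q)$. For $b\in\R+H^\infty$ set
$$J_\kappa b=-\tfrac12b'''+2(q+\kappa^2)b'+q'b.$$
Then
\begin{equation}\label{J}
DV_\kappa(q)J_\kappa b=bv'-\tfrac12b',\qquad J_\kappa\gamma_\kappa=0,\qquad G(q)=J_\kappa(2q-4\kappa^2).
\end{equation}
If $J_\kappa b$ is the derivative of an $H^\infty$ function, then $DE_\kappa(q)J_\kappa b=0$.
\end{lemma}
\begin{proof}
With $z=bv'-\frac12b'$, the expression $DM_\kappa(v)z=z''+2v'z'-4\kappa^2e^{-4v}z$ equals
$$-\tfrac12b'''+2b'\big(v''+(v')^2+\kappa^2e^{-4v}\big)+b\big(v'''+2v'v''-4\kappa^2e^{-4v}v'\big)=J_\kappa b.$$
This is the first identity. The second is the case $b=\gamma_\kappa$, for which $z=0$. The third is immediate. Finally,
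$$aJ_\kappa b+bJ_\kappa a=\big[-\tfrac12(ab''-a'b'+a''b)+2(q+\kappa^2)ab\big]'.$$
For $a=\gamma_\kappa$ the bracket has the same limit at $\pm\infty$, so $\int_{-R}^R\gamma_\kappa J_\kappa b\to0$ as $R\to\infty$. The last claim follows from \eqref{vk}.
\end{proof}

In particular,
\begin{equation}\label{cons}
DE_\kappa(q)G(q)=0,\qquad D\rho(q)J_1b=\big(b(1+\rho(q))\big)'.
\end{equation}

For $\alpha<1$ let $d\nu=\eps c_\alpha|h|^{-1-2\alpha}dh$, normalized by $\int(1-\cos h\xi)d\nu(h)=\eps|\xi|^{2\alpha}$. Given a $C^2$ map $\Psi$, write $f_h=\tau_hf-f$ and define
$$\Gamma_\Psi(f)=\begin{cases}\displaystyle\int_\R\int_0^1(1-\theta)D^2\Psi(f+\theta f_h)(f_h,f_h)\,d\theta\,d\nu(h),&\alpha<1,\\[2mm]\eps D^2\Psi(f)(f',f'),&\alpha=1.\end{cases}$$

\begin{lemma}\label{chain}
Let $\mathcal H$ be $H^1$, or $H^{-1}$ with one of the norms $|\cdot|_\kappa$. Let $\Psi$ be a $C^2$ map from a ball of $\mathcal H$ centred at $0$ into a Sobolev space. Assume that $\Psi$ commutes with translations and that $\|D^2\Psi\|\le C_\Psi$. Then for $f\in H^\infty$ in the ball,
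$$D\Psi(f)\Lambda f=\Lambda\Psi(f)+\Gamma_\Psi(f),\qquad\|\Gamma_\Psi(f)\|\le C_\Psi\|\Lambda^{1/2}f\|_{\mathcal H}^2.$$
Moreover, for $q\in B_\kappa\cap H^\infty$,
\begin{equation}\label{mono}
DE_\kappa(q)\Lambda q\ge|\Lambda^{1/2}q|_\kappa^2.
\end{equation}
\end{lemma}
\begin{proof}
For $\alpha=1$, differentiate $\Psi(\tau_hf)=\tau_h\Psi(f)$ twice at $h=0$. For $\alpha<1$, the inner integral defining $\Gamma_\Psi$ equals $\tau_h\Psi(f)-\Psi(f)-D\Psi(f)f_h$ by Taylor's formula. Integrate it against $\nu$ and use the identities
$$\Lambda g=-\mathrm{p.v.}\int g_h\,d\nu,\qquad\int\|f_h\|_{\mathcal H}^2\,d\nu=2\|\Lambda^{1/2}f\|_{\mathcal H}^2.$$
Both follow from Plancherel's theorem, and the first holds in $H^{\sigma-2}$ when $g\in H^\sigma$. Since $E_\kappa$ is translation invariant, the same computation gives $DE_\kappa(q)\Lambda q=\Gamma_{E_\kappa}(q)$. Now \eqref{mono} follows from \eqref{convex}.
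\end{proof}

Let $q$ be a smooth solution with values in $B$, and let $v=V(q)$. By \eqref{J},
$$DV(q)G(q)=(2q-4)v'-q'=-v'''+2(v')^3+6(e^{-4v}-1)v'.$$
By Lemma \ref{chain}, $\Lambda q=DM(v)\Lambda v-\Gamma_Q(v)$. Therefore
\begin{equation}\label{v}
v_t+v'''+\Lambda v=F(v):=2(v')^3+6(e^{-4v}-1)v'+DM(v)^{-1}\Gamma_Q(v).
\end{equation}

\subsection{Function spaces}
Let $s_\alpha\le s<-\frac12$, $r=s+2$ and $\beta=\min(\alpha,\frac12)$. The condition $s\ge s_\alpha$ reads
\begin{equation}\label{r}
r\ge\tfrac54-\tfrac\beta2.
\end{equation}
For $0<T\le1$, let $X_T$ be the Banach space of complex-valued $v\in C([0,T];H^r)$ for which
\begin{align*}
\|v\|_{X_T}={}&\|v\|_{L^\infty_TH^r}+\|v\|_{L^2_TH^{r+\alpha}}+\|v\|_{L^2_xL^\infty_T}\\
&+\Big(\sum_NN^{2r+2}\|P_Nv\|_{L^\infty_xL^2_T}^2\Big)^{1/2}+\sup_NN^{r-1/4}\|P_Nv\|_{L^4_xL^\infty_T}
\end{align*}
is finite. The nonlinearity is measured in $\NN_T=L^1_TH^r+L^2_TH^{r-\alpha}$.

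Fix $\delta_1=\delta_1(s)>0$ such that, for $\|v\|_{H^r}<\delta_1$, the operator $DM(v):H^r\to H^s$ has a uniformly bounded inverse given by a Neumann series. Let
$$\mathcal O_T=\{v\in X_T:\|v\|_{L^\infty_TH^r}<\delta_1\}.$$

\section{Linear estimates}
In this section and in Proposition \ref{nonlin}, constants may depend on $\eps,\alpha,s$, but not on $T$.

Let $U(t)=e^{-t\partial_x^3}$. Kenig, Ponce and Vega \cite{KPV91,KPV93} proved that
\begin{gather*}
\|\partial_xU(t)g\|_{L^\infty_xL^2_t}\lesssim\|g\|_{L^2},\qquad\|U(t)g\|_{L^4_xL^\infty_t}\lesssim\||D|^{1/4}g\|_{L^2},\\
\|U(t)g\|_{L^2_xL^\infty_{|t|\le1}}\lesssim\|g\|_{H^\sigma}\quad(\sigma>\tfrac34).
\end{gather*}
Let $I$ be an interval with $|I|\le1$, let $t_I\in I$, and let $w=P_Nv$. Duhamel's formula and Minkowski's inequality, with Bernstein's inequality when $N=1$, give
\begin{multline}\label{transfer}
N\|w\|_{L^\infty_xL^2_I}+N^{-1/4}\|w\|_{L^4_xL^\infty_I}+N^{-7/8}\|w\|_{L^2_xL^\infty_I}\\
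\lesssim\|w(t_I)\|_{L^2}+\|w_t+w'''\|_{L^1_IL^2}.
\end{multline}

\begin{proposition}\label{lin}
There is $C_0$ such that $\|S(\cdot)v_0+\LL f\|_{X_T}\le C_0(\|v_0\|_{H^r}+\|f\|_{\NN_T})$.
\end{proposition}
\begin{proof}
Let $v=S(\cdot)v_0+\LL f$ with $f=f_1+f_2$, and set
$$d_N=\|P_Nv_0\|_{L^2}+\|P_Nf_1\|_{L^1_TL^2}+N^{-\alpha}\|P_Nf_2\|_{L^2_TL^2}.$$
By Minkowski's inequality it suffices to bound $\|v\|_{X_T}$ by $(\sum N^{2r}d_N^2)^{1/2}$. For $0\le t\le1$ we have $\|S(t)P_Ng\|_{L^2}\lesssim e^{-cN^{2\alpha}t}\|P_Ng\|_{L^2}$. Young's inequality therefore gives, for $w=P_Nv$,
\begin{equation}\label{energy}
\|w\|_{L^\infty_TL^2}+N^\alpha\|w\|_{L^2_TL^2}\lesssim d_N.
\end{equation}
This controls the first two terms of the norm and gives continuity in time. It also shows that
$$w_t+w'''=P_Nf_1+g,\qquad\|g\|_{L^2_TL^2}\lesssim N^\alpha d_N.$$

If $T>N^{-2\alpha}$, divide $[0,T]$ into intervals $I$ with $\frac12N^{-2\alpha}\le|I|\le N^{-2\alpha}$, and choose $t_I$ minimizing $\|w(t)\|_{L^2}$ on $I$. The right side $a_I$ of \eqref{transfer} then satisfies
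$$a_I\lesssim N^\alpha\|w\|_{L^2_IL^2}+\|P_Nf_1\|_{L^1_IL^2}+N^{-\alpha}\|g\|_{L^2_IL^2}.$$
Hence $\sum_Ia_I^2\lesssim d_N^2$. If $T\le N^{-2\alpha}$, the same bound holds for the single interval $[0,T]$, by \eqref{energy}.

Each of the three norms in \eqref{transfer}, taken over $[0,T]$, is at most the $\ell^2$ sum of its values on the intervals $I$. So the left side of \eqref{transfer} on $[0,T]$ is $O(d_N)$. This controls the remaining terms, since $r\ge1>\frac78$.
\end{proof}

\section{Nonlinear estimates}
\subsection{Estimate of $F$}
\begin{proposition}\label{nonlin}
The map $F:\mathcal O_T\to\NN_T$ is holomorphic. Suppose that $v=v_\flat+v_\sharp\in\mathcal O_T$, that $\hat v_\flat$ is supported in $|\xi|\le2K$ with $K\ge1$, and that $\|v_\flat\|_{X_T}+\|v_\sharp\|_{X_T}\le R$. Then
$$\|F(v)\|_{\NN_T}\le C_R\big(T^{1/2}K^2+\|v_\sharp\|_{X_T}^2\big).$$
\end{proposition}
\begin{proof}
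We use the standard fact that, if $\sigma>0$, $n\ge1$ and $\hat f_N$ is supported in $|\xi|\le2nN$, then
\begin{equation}\label{sum}
\Big\|\sum_Nf_N\Big\|_{H^\sigma}\lesssim n^\sigma\Big(\sum_NN^{2\sigma}\|f_N\|_{L^2}^2\Big)^{1/2}.
\end{equation}
Put $c_N=N^{r+1}\|P_Nv\|_{L^\infty_xL^2_T}$, so that $\|c\|_{\ell^2}\le\|v\|_{X_T}$.

\emph{The cubic term.} Write $(v')^3=\sum f_N$ with $f_N=(P_{\le N}v')^3-(P_{\le N/2}v')^3$. By \eqref{r}, every $z\in X_T$ satisfies $\|P_Nz'\|_{L^4_xL^\infty_T}\lesssim N^{\beta/2}\|z\|_{X_T}$. Summing a geometric series,
$$\|P_{\le N}v'\|_{L^4_xL^\infty_T}\lesssim K^{\beta/2}\|v_\flat\|_{X_T}+N^{\beta/2}\|v_\sharp\|_{X_T}.$$
Now $f_N$ is $P_Nv'$ times a quadratic form in $P_{\le N}v'$ and $P_{\le N/2}v'$. H\"older's inequality gives
$$\|f_N\|_{L^2_{T,x}}\lesssim\big(K^\beta R^2+N^\beta\|v_\sharp\|_{X_T}^2\big)N^{-r}c_N.$$
Split $f_N$ into two scalar multiples of itself, one bounded by each of these two terms. By \eqref{sum}, the first series converges in $L^2_TH^r\subset L^1_TH^r$. The second converges in $L^2_TH^{r-\beta}\subset L^2_TH^{r-\alpha}$, since $r-\beta>0$. Thus
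$$\|(v')^3\|_{\NN_T}\lesssim\big(T^{1/2}K^\beta R^2+\|v_\sharp\|_{X_T}^2\big)R.$$

\emph{The exponential term.} It equals $-\frac32\partial_x\sum_{n\ge2}(-4v)^n/n!$. Telescoping as before and using $H^1\subset L^\infty$, we get
$$\|(P_{\le N}v)^n-(P_{\le N/2}v)^n\|_{L^2_{T,x}}\le C^n\|v\|_{L^\infty}^{n-2}\|v\|_{L^2_xL^\infty_T}N^{-r-1}c_N.$$
By \eqref{sum}, $\|v^n\|_{L^2_TH^{r+1}}\le C^nR^n$. So this term has norm at most $C_RT^{1/2}$ in $L^1_TH^r$.

\emph{The last term.} The bound on $\Gamma_Q$ in Lemma \ref{chain} holds for all $v\in H^{1+\alpha}$ in a fixed ball of $H^1$. Therefore
$$\|DM(v)^{-1}\Gamma_Q(v)\|_{L^1_TH^r}\lesssim\|\Lambda^{1/2}v\|_{L^2_TH^1}^2\lesssim TK^2R^2+\|v_\sharp\|_{X_T}^2.$$

Taking $v_\flat=0$, we see that the first two terms are locally uniformly convergent series of bounded polynomials. So is $\Gamma_Q:X_T\to L^1_TH^s$, by the same bound applied to each Taylor term of $Q$. Together with the Neumann series for $DM(v)^{-1}$, this proves holomorphy.
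\end{proof}

\subsection{A priori bounds}
The constants in the next proposition do not depend on $\eps$ or $\alpha$. For $K\ge1$ write $\|f\|_{s,K}=\|(K^2-\partial_x^2)^{s/2}f\|_{L^2}$.

\begin{proposition}\label{apriori}
Let $q$ be a solution with $q(0)=q_0$. If $|q_0|_\kappa<\delta\sqrt\kappa/2$, then for all $t\ge0$,
\begin{equation}\label{ap1}
|q(t)|_\kappa^2+2\int_0^t|\Lambda^{1/2}q|_\kappa^2\,dt'\le3|q_0|_\kappa^2.
\end{equation}
If $-1\le s<0$ and $K\ge\kappa_0:=1+4\delta^{-2}\|q_0\|_{H^{-1}}^2$, then
\begin{equation}\label{ap2}
\sup_t\|q(t)\|_{s,K}^2+\int_0^\infty\|\Lambda^{1/2}q\|_{s,K}^2\,dt\le C_s\|q_0\|_{s,K}^2.
\end{equation}
If $|q_0|_1<\delta/2$, then for all $K\ge1$,
\begin{equation}\label{ap3}
\int_0^T|\Lambda^{1/2}q|_1^2\,dt\lesssim\eps K^2T+|q_0|_K^2.
\end{equation}
\end{proposition}
\begin{proof}
While $q(t)\in B_\kappa$ and $t>0$, \eqref{cons} and \eqref{mono} give
$$\frac d{dt}E_\kappa(q)\le-|\Lambda^{1/2}q|_\kappa^2.$$
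Since $E_\kappa(q(t))$ is continuous at $t=0$, \eqref{convex} yields \eqref{ap1}. As $\sqrt3<2$, the solution never leaves $B_\kappa$.

The hypothesis of \eqref{ap1} holds for all $\kappa\ge\kappa_0$. For $s=-1$, \eqref{ap2} is the case $\kappa=K$. For $-1<s<0$, integrate \eqref{ap1} in $\kappa$, using
$$\int_K^\infty\frac{\kappa^{2s+1}\,d\kappa}{\xi^2+4\kappa^2}\sim_s(\xi^2+K^2)^s.$$

For \eqref{ap3}, use \eqref{ap1} with $\kappa=1$ on the frequencies $|\xi|\le K$. On the remaining frequencies $\xi^2+4K^2\le5(\xi^2+4)$, and we use \eqref{ap1} with $\kappa=K$.
\end{proof}

A bounded subset of $H^\sigma$ is \emph{equicontinuous} if $\|\tau_hf-f\|_{H^\sigma}\to0$ uniformly on it as $h\to0$. Equivalently, its Fourier tails are uniformly small in $H^\sigma$. On such a set the $H^\sigma$ norm and any lower Sobolev norm define uniformly equivalent metrics. For $\sigma<0$, equicontinuity also means that $\|f\|_{\sigma,K}\to0$ uniformly as $K\to\infty$. Hence, by \eqref{ap2}, the orbits starting from a precompact subset of $H^s$ form an equicontinuous subset of $H^s$, even if $\eps$ and $\alpha$ vary.

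\begin{lemma}\label{upgrade}
Let $-1\le s<0$, and let $q_n,\tilde q_n$ lie in a subset of $B$ that is equicontinuous in $H^s$. If $\rho(q_n)-\rho(\tilde q_n)\to0$ in $H^{-2}$, then $q_n-\tilde q_n\to0$ in $H^s$.
\end{lemma}
\begin{proof}
The map $\rho:B\to H^1$ is Lipschitz and commutes with translations. So the image of the set is equicontinuous in $H^1$, and the convergence holds in $H^1$. The inverse $\rho\mapsto M(-\frac12\log(1+\rho))$ is Lipschitz from $\{\|\rho\|_{H^1}\le\frac12\}$ to $H^{-1}$. Thus $q_n-\tilde q_n\to0$ in $H^{-1}$, and then in $H^s$ by equicontinuity.
\end{proof}

\begin{lemma}\label{smooth}
For $k\in\mathbb N$ and $t_0>0$, every solution satisfies
$$\sup_{t\ge t_0}\|q(t)\|_{H^k}\le C(k,t_0,\eps,\alpha,\|q_0\|_{H^{-1}}).$$
\end{lemma}
\begin{proof}
An inequality $\dot y\le C-c\,y_+^{1+\theta}$ with $c,\theta>0$ bounds $y$ from above after any positive time, independently of its initial value.

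For $y=\|q\|_{L^2}^2$ we have $\dot y=-2\eps\||D|^\alpha q\|_{L^2}^2$. Interpolation with the $H^{-1}$ bound \eqref{ap2} gives $y^{1+\alpha}\lesssim1+\||D|^\alpha q\|_{L^2}^2$. So $q$ is bounded in $L^2$ for $t\ge t_0/2$, and we now work on this interval.

For $k\ge1$, KdV conserves a functional $I_k$ of the following form \cite{KMGZ}. It is $\|\partial_x^kq\|_{L^2}^2$ plus a finite linear combination of integrals $\int\partial_x^{j_1}q\cdots\partial_x^{j_n}q$ with
$$n\ge3,\qquad j_i\le k-1,\qquad\sum j_i=2k+4-2n.$$
Estimate two factors in $L^2$ and the others in $L^\infty$, and interpolate with the $L^2$ bound. Each integral is then at most $C\|\partial_x^kq\|_{L^2}^{2-3(n-2)/(2k)}$. Hence $|I_k-\|\partial_x^kq\|_{L^2}^2|\le\frac12\|\partial_x^kq\|_{L^2}^2+C$.

Let $d=\||D|^{k+\alpha}q\|_{L^2}$. In $\frac d{dt}I_k=-DI_k(q)\Lambda q$, the quadratic part contributes $-2\eps d^2$. In the other terms we put the factor containing $\Lambda$ in $L^2$, noting that $j_i+2\alpha\le k+\alpha$. The same interpolation bounds them by $Cd^{2-3(n-2)/(2k+2\alpha)}$. Therefore
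$$\frac d{dt}I_k\le C-\eps d^2\le C'-c\,(I_k)_+^{1+\alpha/k},$$
which proves the claim.
\end{proof}

\section{Well-posedness}
In this section $\eps$ and $\alpha$ are fixed. We begin with existence.

\begin{lemma}\label{compact}
If $q_n$ are solutions and $q_n(0)\to q_0$ in $H^{-1}$, then a subsequence converges locally uniformly on $(0,\infty)\times\R$ to a solution with initial value $q_0$.
\end{lemma}
\begin{proof}
After scaling, $|q_n(0)|_1<\delta/2$. By Lemma \ref{smooth} and the equation, $q_n$ and $\partial_tq_n$ are bounded in $L^\infty(t_0,\infty;H^k)$ for all $k$ and all $t_0>0$. A subsequence therefore converges locally uniformly with all its $x$-derivatives, and weakly in every $H^k$ at each $t>0$. The limit $q$ is Lipschitz from $[t_0,\infty)$ to every $H^k$ and satisfies \eqref{q} for $t>0$.

It remains to examine $t=0$. By \eqref{cons} and Lemma \ref{chain}, $\rho_n=\rho(q_n)$ satisfies
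$$\partial_t\rho_n=\big((2q_n-4)(1+\rho_n)\big)'-\Lambda\rho_n-\Gamma_\rho(q_n).$$
The first two terms are bounded in $H^{-2}$, because $H^1\cdot H^{-1}\subset H^{-1}$. By \eqref{ap3},
$$\|\rho_n(t)-\rho_n(0)\|_{H^{-2}}\lesssim K^2t+|q_n(0)|_K^2\qquad(K\ge1).$$
Choosing first $K$ large and then $t$ small makes this small uniformly in $n$. Lemma \ref{upgrade} gives $\sup_n\|q_n(t)-q_n(0)\|_{H^{-1}}\to0$ as $t\to0$. By weak lower semicontinuity, $q(t)\to q_0$ in $H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}(i)]
Apply Lemma \ref{compact} to smooth approximations of the data. The bound is \eqref{ap2} with $K=\kappa_0$, since $K^{s}\|f\|_{H^s}\le\|f\|_{s,K}\le\|f\|_{H^s}$. Any solution with data in $H^s$ is continuous in $H^{-1}$ and has an orbit that is equicontinuous in $H^s$. Hence it is continuous in $H^s$.
\end{proof}

Now let $s_\alpha\le s<-\frac12$. By \eqref{ap2} there is $\delta_2>0$, independent of $\eps$, such that every solution with $\|q_0\|_{H^s}<\delta_2$ remains in $B$ and satisfies $\|V(q(t))\|_{H^r}<\delta_1/2$ for all $t$.

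\begin{proposition}\label{local}
If $\|q_*\|_{H^s}<\delta_2$, there are $T>0$, a neighbourhood $\mathcal U$ of $q_*$ in $H^s$, and an analytic map $\mathcal S:\mathcal U\to C([0,T];H^s)$ such that every solution with $q(0)\in\mathcal U$ equals $\mathcal S(q(0))$ on $[0,T]$.
\end{proposition}
\begin{proof}
As in \cite{MV}, we split the data into a low-frequency part and a small part. Let $v_*=V(q_*)$ and $0<\eta<\delta_1/6$. Choose a dyadic $K$ with $\|v_*-P_{\le K}v_*\|_{H^r}\le\eta$.

If $\|v_0-v_*\|_{H^r}<\eta$ and $\|z\|_{X_T}<2\eta$, then $S(\cdot)v_0+z\in\mathcal O_T$. Proposition \ref{nonlin} applies with $v_\flat=S(\cdot)P_{\le K}v_*$, with $\|v_\sharp\|_{X_T}\le2(C_0+1)\eta$, and with $R$ independent of $\eta,K,T$. Taking first $\eta$ and then $T$ small, we obtain
\begin{equation}\label{ball}
C_0\|F(S(\cdot)v_0+z)\|_{\NN_T}\le\eta/2.
\end{equation}
The same bound holds on every shorter interval.

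Thus $z\mapsto\LL F(S(\cdot)v_0+z)$ is holomorphic and bounded by $\eta/2$ on $\|z\|_{X_T}<2\eta$. By Cauchy's inequality it is a contraction of ratio $\frac12$ on $\|z\|_{X_T}\le\eta$. Its fixed point $z(v_0)$ is a uniform limit of holomorphic functions of $v_0$, hence holomorphic. Define
$$\mathcal S(q_0)=M\big(S(\cdot)v_0+z(v_0)\big),\qquad v_0=V(q_0),$$
on the set $\mathcal U$ of $q_0$ with $\|q_0\|_{H^s}<\delta_2$ and $\|v_0-v_*\|_{H^r}<\eta$.

Let $q\in C([0,\infty);H^\infty)$ be a solution with $q(0)\in\mathcal U$, and let $v=V(q)$. By \eqref{v}, $v-S(\cdot)v(0)=\LL F(v)$. Since $F(v)\in C([0,T];H^r)$, the function $n(t)=C_0\|F(v)\|_{\NN_t}$ is continuous and tends to $0$ with $t$. By Proposition \ref{lin} and \eqref{ball}, $n(t)\le\eta$ implies $n(t)\le\eta/2$. Hence $n(T)\le\eta/2$, so $\LL F(v)$ is the fixed point and $q=\mathcal S(q(0))$.

A general solution with $q(0)\in\mathcal U$ is continuous in $H^s$. For small $\theta>0$ we therefore have $q(\theta)\in\mathcal U\cap H^\infty$, and so $q(\theta+\cdot)=\mathcal S(q(\theta))$. Let $\theta\to0$.
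\end{proof}

\begin{proof}[Proof of Theorem \ref{well}]
Existence is Theorem \ref{unif}(i). By scaling and \eqref{ap2}, we may assume that the orbit lies in the ball $\|q\|_{H^s}<\delta_2$. Proposition \ref{local} gives uniqueness near $t=0$. For later times the solutions are smooth, and uniqueness follows from the energy estimate.

For any $T>0$, the compact set $q([0,T])$ is covered by finitely many neighbourhoods $\mathcal U$. Near $q(0)$, the solution map on $[0,T]$ is therefore obtained by composing finitely many analytic maps.
\end{proof}

\begin{proposition}\label{generic}
For $-1\le s<0$, the data that have exactly one solution form a dense $G_\delta$ subset of $H^s(\R)$.
\end{proposition}
\begin{proof}
Fix a metric for locally uniform convergence on $(0,\infty)\times\R$. By Lemma \ref{compact}, the data having two solutions at distance at least $1/n$ form a closed set. By Theorem \ref{well} this set contains no element of $H^\infty$, so it is nowhere dense. Apply Baire's theorem.
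\end{proof}

\section{Inviscid limit}\label{inviscid}
For $\kappa\ge2$ we use the approximation of the KdV vector field introduced in \cite{KV},
$$G_\kappa(q)=8\kappa^4\gamma_\kappa'+4\kappa^2q'.$$

\begin{lemma}\label{flow}
For $|q|_1<\delta/2$, the equation $p_t=G_\kappa(p)$, $p(0)=q$, has a global solution $\Phi_t(q)\in B$, and $|\Phi_t(q)|_\kappa\le\sqrt3|q|_\kappa$. The map $\Phi_t$ commutes with translations and preserves $H^\infty$. Its first two derivatives on $H^{-1}$ are bounded by $C(\kappa,T)$ for $|t|\le T$. For $q\in H^\infty$,
\begin{equation}\label{comm}
D\Phi_t(q)G(q)=G(\Phi_t(q)).
\end{equation}
\end{lemma}
\begin{proof}
The term $4\kappa^2p'$ is removed by a translation. What remains is the ordinary differential equation $p_t=Y(p)$ in $H^{-1}$, with $Y=8\kappa^4\gamma_\kappa'$. The field $Y$ has bounded first and second derivatives on $B$. It maps bounded subsets of $B\cap H^k$ to bounded subsets of $H^{k+1}$, so $H^\infty$ is preserved by induction on $k$.

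We have $DE_\kappa(q)\gamma_\kappa'=\int(1-\gamma_\kappa)\gamma_\kappa'=0$. For smooth $q$, \eqref{J} gives
\begin{equation}\label{J1}
J_1\gamma_\kappa=2(1-\kappa^2)\gamma_\kappa',
\end{equation}
so Lemma \ref{algebra} yields $DE_1(q)\gamma_\kappa'=0$. By density this holds on all of $B$. Thus $E_1$ and $E_\kappa$ are conserved. By \eqref{convex}, the solution stays in $B$, is global, and obeys the stated bound. The bounds on the derivatives follow from Gronwall's lemma.

Finally, by \eqref{J},
$$D\gamma_\kappa(q)G(q)=(2q-4\kappa^2)\gamma_\kappa'-2q'\gamma_\kappa=-\gamma_\kappa'''+6q\gamma_\kappa'.$$
Differentiating in $x$ gives $DY(q)G(q)=DG(q)Y(q)$. After the translation, both sides of \eqref{comm} therefore solve the linear equation $y_t=DY(p)y$ with the same initial value.
\end{proof}

\begin{lemma}\label{diff}
For $p\in B\cap H^\infty$ we have $\|D\rho(p)(G(p)-G_\kappa(p))\|_{H^{-2}}\lesssim|p|_\kappa$, uniformly in $\kappa\ge2$.
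\end{lemma}
\begin{proof}
By \eqref{J} and \eqref{J1}, $G(p)-G_\kappa(p)=J_1b$ with
$$b=2\big[p+2\kappa^2(\gamma_\kappa-1)\big]+\frac{4\kappa^2}{\kappa^2-1}(\gamma_\kappa-1)+\frac4{\kappa^2-1}.$$
By \eqref{cons}, we must bound $(b(1+\rho))'$ in $H^{-2}$. With $v=V_\kappa(p)$, the bracket equals
$$v''+(v')^2+\kappa^2(e^{-4v}+2e^{2v}-3),$$
and the last term is pointwise $O(\kappa^2v^2)$. By \eqref{vk} and $L^1\subset H^{-1}$, the first two terms of $b$ are $O(|p|_\kappa)$ in $H^{-1}$. The constant term contributes $O(\kappa^{-2}\|\rho\|_{H^1})=O(\kappa^{-2}|p|_1)$, and $|p|_1\le\kappa|p|_\kappa$.
\end{proof}

\begin{proposition}\label{approx}
Let $q$ be a solution with $|q_0|_1<\delta/4$. For $0\le t\le T$, $\kappa\ge2$ and $K\ge1$,
$$\|\rho(q(t))-\rho(\Phi_t(q_0))\|_{H^{-2}}\le CT(|q_0|_\kappa+\eps)+C(\kappa,T)\big(\eps K^2+|q_0|_K^2\big).$$
The constants do not depend on $\eps$ or $\alpha$. The estimate also holds, with $\eps=0$, for the KdV solution.
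\end{proposition}
\begin{proof}
By \eqref{ap1}, $|q|_1<\delta/2$ at all times. For $0<\theta\le t$ set
$$\Psi_\theta=\rho\circ\Phi_{t-\theta},\qquad p(\theta)=\Phi_{t-\theta}(q(\theta)).$$
Then $|p(\theta)|_\kappa\le3|q_0|_\kappa$, and by \eqref{comm},
$$\frac d{d\theta}\rho(p)=D\rho(p)\big(G(p)-G_\kappa(p)\big)-D\Psi_\theta(q)\Lambda q.$$
Lemma \ref{diff} bounds the first term by $C|q_0|_\kappa$ in $H^{-2}$. The map $\Psi_\theta$ commutes with translations, so Lemma \ref{chain} gives
$$\|D\Psi_\theta(q)\Lambda q\|_{H^{-2}}\le\|\Lambda\rho(p)\|_{H^{-2}}+C(\kappa,T)|\Lambda^{1/2}q|_1^2\le C\eps+C(\kappa,T)|\Lambda^{1/2}q|_1^2.$$
Integrate over $(0,t)$, using \eqref{ap3} and the continuity of $p$ in $H^{-1}$ at $\theta=0$.

For $\eps=0$, this proof and that of Proposition \ref{apriori} apply to Schwartz solutions. Both conclusions pass to $H^{-1}$ data by the continuity of the KdV flow \cite{KV}.
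\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}(ii)]
After one scaling, $|q_n(0)|_1<\delta/4$ and $|q_0|_1<\delta/4$, and still $\eps_n\to0$. Let $q$ be the KdV solution with data $q_0$. For fixed $\kappa$, $\Phi_t(q_n(0))\to\Phi_t(q_0)$ in $H^{-1}$, uniformly on $[0,T]$. Applying Proposition \ref{approx} to $q_n$ and to $q$, we get
$$\limsup_{n\to\infty}\sup_{t\le T}\|\rho(q_n(t))-\rho(q(t))\|_{H^{-2}}\le2CT|q_0|_\kappa+2C(\kappa,T)|q_0|_K^2.$$
Let $K\to\infty$ and then $\kappa\to\infty$. The left side is therefore zero. By \eqref{ap2} all the orbits lie in one equicontinuous subset of $H^s$, and Lemma \ref{upgrade} gives $q_n\to q$ in $C([0,T];H^s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
At $\eps=0$, apply the preceding proof, which allows $\eps_n=0$. Near $\eps>0$, scaling reduces the equation to a fixed value of $\eps$ and depends continuously on the parameter. Theorem \ref{well} then applies.
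\end{proof}

\begin{proof}[Proof of Theorem \ref{unif} on the torus]
The proof of Theorem \ref{unif} uses neither the space $X_T$ nor any dispersive estimate. It applies on $\R/\ell\mathbb Z$, $\ell\ge1$, with the following observations. The embeddings $H^1\subset L^\infty$ and $L^1\subset H^{-1}$ are uniform in $\ell$, so $\delta$ and the constants derived from it are uniform as well. The scaling $q\mapsto q^{(\kappa)}$ only increases $\ell$. The interpolation inequalities in Lemma \ref{smooth} acquire lower-order terms, which are absorbed in $C$. Smooth solutions are global by the classical local theory and the differential inequality for $I_k$. The KdV flow on periodic $H^{-1}$ data is provided by \cite{KT,KV}.
\end{proof}

\end{document}
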